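\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\ad}{\mathrm{ad}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\pf}{\noindent{\bf Proof:} }
\newcommand{\epf}{\hfill\rule{1mm}{3mm}\medskip}
\begin{document}

\begin{center}
{\large\bf Classification of Time-Dependent Symmetries\\
of Dispersive Evolution Equations in $1+1$ Dimensions}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We classify the polynomial-in-time symmetries, local or nonlocal, that fix a
constant state of a dispersive evolution system with meromorphic symbols in
$1+1$ dimensions. Each branch of the dispersion curve is of one of three types:
it splits off as a linear system after a formal change of variables, or it carries
master symmetries of degree at most one, or it is a parabola and carries an
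algebra of dimension at most six. For an integrable system with no linear summand,
and a combination of its flows with coefficients of degree $m$ in time, every such
symmetry has degree at most $m+1$, and the symmetry algebra is of Virasoro type.
The bounds are sharp. The KdV, intermediate long wave and Toda equations serve as
examples.
\end{abstract}

The known polynomial-in-time dependent symmetries (ptd-symmetries) of the KdV and
Toda hierarchies are linear in $t$, whereas the Burgers, Benjamin--Ono and KP
equations have ptd-symmetries of every degree \cite{F83,Wang}. Ma, Bullough,
Caudrey and Fushchych \cite{MBCF} obtained higher degrees for soliton equations in
$1+1$ dimensions by passing to variable coefficients,
\begin{equation}\label{eq}
u_t=\sum_{i=0}^m\frac{t^i}{i!}\,T_i(u).
\end{equation}
They start from a graded Lie algebra of vector fields $\sum_{l\ge0}E(R_l)$, with
$[E(R_i),E(R_j)]\subseteq E(R_{i+j-1})$, and take the $T_i$ in its abelian part
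$E(R_0)$. Their main theorem lifts each $\rho\in E(R_l)$ to a ptd-symmetry
$\sigma(\rho)$ of degree at most $l(m+1)$, and shows that $\sigma$ is a Lie
homomorphism. Arbitrary coefficient functions were treated in \cite{MBC} by a
method of Fuchssteiner \cite{F93}.

These constructions take the graded algebra as given. They do not decide whether
other symmetries exist, or which algebras can occur. Sergyeyev \cite{S99} recorded
the belief, going back to \cite{MBCF}, that the ptd-symmetries of a
non-linearisable integrable KdV-like equation are at most linear in $t$. He proved
that the local symmetries of non-linearisable KdV-like equations are
quasipolynomial in $t$, with a bound on the degree that grows with the order of
the symmetry. He later gave sufficient conditions for time independence in
homogeneous systems \cite{S00}. The local symmetries of the KdV and Burgers
equations are known completely (see the references in \cite{S99}), and further
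constructions of master symmetries are given in \cite{SS,Wang,Serwa}. We know of
no earlier bound on the degree that is uniform in the equation and the symmetry.

Our aim is to prove such a bound and a converse to the theorem of \cite{MBCF}. We
work with formal power series about a constant state, in a class that includes
differential, lattice and many nonlocal systems. Theorem~\ref{T1} shows that the
lifts $\sigma(\rho)$ are all the ptd-symmetries and gives their exact degrees.
Theorem~\ref{T2}, the main result, determines which degrees are possible. For an
integrable system with no linear summand it replaces the bound $l(m+1)$ by $m+1$,
whatever the graded algebra. The case $m=0$ proves the belief just quoted within
our class, and extends it to systems.

Several of the tools are borrowed. We use the symbolic representation
\cite{SW,MNW} and formal linearisation by a perturbation series, as in \cite{Ros}.
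Functional equations on resonance manifolds were used for conservation laws by
Zakharov and Schulman \cite{ZS}. Lowering the order of a symmetry by commuting it
with translations is the device of Coleman and Mandula \cite{CM}. Our condition on
nonlocal terms is modelled on the Steinmann relations \cite{St}.

We begin with the definitions. Let $u(x,t)$ have $d$ components, write
$\partial=\partial/\partial x$, and put $\ad_XY=[X,Y]=X'[Y]-Y'[X]$, the prime on a
vector field being the Gateaux derivative. A symmetry of (\ref{eq}) is a solution
of
\begin{equation}\label{sym}
\frac{\partial\sigma}{\partial t}=\sum_{i=0}^m\frac{t^i}{i!}\,[T_i,\sigma].
\end{equation}
A time-independent $\rho$ is a master symmetry of $K$ if $\ad_K^{\,l+1}\rho=0$ for
some $l\ge0$. The least such $l$ is its degree.

We move the constant state to $u=0$ and require all vector fields to vanish there.
Thus a \emph{vector field} is a formal series
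$X(u)=\sum_{n\ge1}X^{(n)}(u,\dots,u)/n!$ of symmetric multilinear operators, given
by
\begin{equation}\label{symbol}
X^{(n)}(c_1e^{k_1x},\dots,c_ne^{k_nx})
=e^{k_0x}\,\hat X^{(n)}(x;k_1,\dots,k_n)(c_1,\dots,c_n).
\end{equation}
Here $c_i\in\mathbb C^d$ and, throughout, $k_0=k_1+\dots+k_n$. The \emph{symbol}
$\hat X^{(n)}$ is a polynomial in $x$ with coefficients meromorphic on
$\mathbb C^n$. The action on arguments $x^je^{k_ix}$ is obtained by
differentiating (\ref{symbol}) in $k_i$, and this defines compositions and
brackets. Lattice equations are included through the shift $E=e^{\partial}$.

A \emph{transformation} is an $x$-independent series $C(u)=u+\cdots$ of the same
kind. It acts by $(C_*X)(C(u))=C'(u)[X(u)]$, and preserves brackets and linear
parts.

Next we specify the nonlocal terms that are allowed. For a nonempty
$I\subseteq\{1,\dots,n\}$ put $k_I=\sum_{i\in I}k_i$, and call a hyperplane
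$k_I=c$ a \emph{channel}. Say that $I$ and $J$ \emph{overlap} if $I\cap J$,
$I\setminus J$ and $J\setminus I$ are all nonempty. A symbol is \emph{admissible}
if it has the following two properties.
\begin{itemize}
\item[(A1)] Its polar set is a union of channels.
\item[(A2)] Let $I,J$ overlap and put $\xi=k_I-c$, $\eta=k_J-c'$. At a generic
point of $\xi=\eta=0$, the Laurent expansion in $\xi,\eta$ has no term in which
both exponents are negative.
\end{itemize}
Condition (A2) makes sense because no third channel contains $\xi=\eta=0$. Indeed,
$\alpha k_I+\beta k_J$ has $\alpha$, $\beta$ and $\alpha+\beta$ among its
coefficients, and these all lie in $\{0,1\}$ only if $\alpha\beta=0$. A series is
admissible if all its symbols are.

\begin{lemma}\label{L1}
Compositions of admissible multilinear operators are admissible.
\end{lemma}
\pf The symbol of a composition is a sum of products, each associated with a
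partition of $\{1,\dots,n\}$ into blocks $I_1,\dots,I_r$. One factor is a
derivative of the outer symbol, taken at $(k_{I_1},\dots,k_{I_r})$. The index sets
of its poles are unions of blocks. Each remaining factor comes from an inner
symbol, and the index sets of its poles lie in the corresponding block. This gives
(A1).

Index sets from different factors never overlap. So if both $\xi=0$ and $\eta=0$
occur as poles, they belong to the same factor, and the other factors are
holomorphic at a generic point of $\xi=\eta=0$. That factor satisfies (A2), and
(A2) survives differentiation and multiplication by holomorphic functions. \epf

Consequently admissible vector fields form a Lie algebra, and admissible
transformations form a group acting on it. Every series whose terms are built from
$u$ by products, multiplication by $x$ and meromorphic multipliers $f(\partial)$
is admissible. In particular $\partial^{-1}$ and $(E-1)^{-1}$ may be nested to any
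depth.

Call an admissible $x$-independent field $K$, with linear part $\Lambda(\partial)$,
\emph{dispersive} if the eigenvalues $\omega(k)$ of $\Lambda(k)$ are simple for
generic $k$ and none of them has $\omega''\equiv0$. Remove from the $k$-plane the
poles of $\Lambda$ and the points with a multiple eigenvalue. Over the rest, the
pairs $(k,\omega)$ form the dispersion curve $\Gamma$. We call its connected
components \emph{branches}. A scalar equation has one branch.

The composition rule is local in the $k_i$, so we may conjugate by local
holomorphic eigenbases of $\Lambda$. An $n$-linear operator then has a scalar
\emph{entry} for each choice of sheets $\omega_1,\dots,\omega_n$ for its arguments
and $\omega_0$ for its value. On such an entry $\ad_\Lambda$ acts as
$\omega_0(k_0+\partial)-\sum_{i\ge1}\omega_i(k_i)$. It therefore multiplies the
coefficient of the highest power of $x$ by $-\Omega$, where
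\begin{equation}\label{Om}
\Omega=\omega_1(k_1)+\dots+\omega_n(k_n)-\omega_0(k_0).
\end{equation}
For $n\ge2$ we have $\partial_{k_1}\partial_{k_2}\Omega=-\omega_0''\not\equiv0$.
Hence $\Omega\equiv0$ only for the diagonal entries of linear operators.

Let $A$ be a diagonal linear operator. Its \emph{order} on a branch $\gamma$ is the
degree in $x$ of its entry there, a zero entry having order zero. The order and
the leading coefficient do not depend on the normalisation of the eigenvectors,
and they continue analytically along $\gamma$. For a scalar multiplier $f$,
\begin{equation}\label{lower}
[f(\partial),x^ja(\partial)]=j\,x^{j-1}(f'a)(\partial)+\text{lower powers of }x.
\end{equation}

There is a unique transformation $B$ with $K=B_*\Lambda$. To see this, note that
for any linear $A$ the relation $\rho=B_*A$ says that $\rho^{(1)}=A$ and
\begin{equation}\label{rec}
-[A,B^{(n)}]=\rho^{(n)}+W_n,\qquad n\ge2,
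\end{equation}
where $W_n$ is a sum of compositions $\rho^{(r)}(B^{(n_1)},\dots,B^{(n_r)})$ with
$2\le r<n$ and $n_1+\dots+n_r=n$. For $\rho=K$ this is a linear system for
$\hat B^{(n)}$. Its matrix is meromorphic and has the nonzero eigenvalues
(\ref{Om}), so it has a unique meromorphic solution. In general $B$ is \emph{not}
admissible, and its singularities will govern the symmetries.

Let $\cM$ be the Lie algebra of admissible master symmetries of $K$, and let $\cA$
be the algebra of their linear parts. Both $\partial$ and $\Lambda$ belong to
$\cA$. If $\rho\in\cM$, then a power of $\ad_\Lambda$ annihilates $B_*^{-1}\rho$,
so all entries of $B_*^{-1}\rho$ with $\Omega\not\equiv0$ vanish. Thus $\rho=B_*A$
with $A=\rho^{(1)}$ diagonal. Conversely, (\ref{lower}) shows that for diagonal
$A$ the field $B_*A$ is a master symmetry, whose degree is the largest order of
$A$. It follows also that commuting dispersive fields have the same $B$ and the
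same $\cM$.

Now let the $T_i$ in (\ref{eq}) be commuting admissible $x$-independent fields,
some linear combination $K$ of which is dispersive. Then $T_i=B_*\Lambda_i$ with
diagonal multipliers $\Lambda_i$. Let $\sigma$ be a ptd-symmetry, and let $c(t,k)$
be the coefficient of the highest power of $x$ in an entry of $B_*^{-1}\sigma$. By
(\ref{sym}),
\begin{equation}\label{ode}
c_t=-c\sum_{i=0}^m\frac{t^i}{i!}\,\Omega_{[i]},
\end{equation}
where $\Omega_{[i]}$ is (\ref{Om}) formed with $\Lambda_i$. If
$\Omega\not\equiv0$, the sum is a nonzero polynomial in $t$, and comparing degrees
gives $c=0$. So $B_*^{-1}\sigma$ is linear and diagonal.

A polynomial solution of (\ref{sym}) is determined by its value at $t=0$. Hence
\[
B_*^{-1}\sigma=\exp(\ad_\theta)A,\qquad
\theta=\sum_{i=0}^m\frac{t^{i+1}}{(i+1)!}\,\Lambda_i ,
\]
for some diagonal $A$. Let $m_\gamma$ be the largest $i$ for which the entry of
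$\Lambda_i$ on $\gamma$ is not constant. On $\gamma$, each application of
$\ad_\theta$ lowers the order and raises the degree in $t$ by at most
$m_\gamma+1$. If $A=x^ja+\cdots$ there, with $a\ne0$, the series ends with the term
$(\partial\theta/\partial k)^ja$, whose degree is exactly $j(m_\gamma+1)$. We have
proved the following.

\begin{thm}\label{T1}
Let $T_0,\dots,T_m$ be commuting admissible $x$-independent fields with a
dispersive linear combination $K$. Then $\rho\mapsto\rho^{(1)}$ is an isomorphism
of $\cM$ onto $\cA$, and
\[
\sigma(\rho)=\exp\Bigl(\sum_{i=0}^m\frac{t^{i+1}}{(i+1)!}\,\ad_{T_i}\Bigr)\rho
\]
defines an isomorphism of $\cM$ onto the Lie algebra of all admissible
ptd-symmetries of (\ref{eq}). For $\rho\ne0$,
\begin{equation}\label{deg}
\deg_t\sigma(\rho)=\max_\gamma\,(m_\gamma+1)\,\mathrm{ord}_\gamma\,\rho^{(1)}.
\end{equation}
\end{thm}

The same argument gives a converse to the construction of \cite{MBC}. Replace the
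$t^i/i!$ by linearly independent analytic functions $\alpha_i(t)$. Suppose that
the symbols of the $T_i$ and of $\sigma$ are rational in the $k_j$, or else all
rational in the $e^{k_j}$, those of $\sigma$ having coefficients analytic in $t$.
Suppose also that no two eigenvalues of $\Lambda$ differ by a constant. If
$c\ne0$ in (\ref{ode}), then $\exp\int\sum\alpha_i\Omega_{[i]}\,dt$ is algebraic
in these variables. The exponential of a nonconstant algebraic function is
transcendental, so every $\Omega_{[i]}$ is constant and the entry is linear and
diagonal. Thus every admissible symmetry of this kind is
$\exp\bigl(\sum\int_0^t\alpha_i\,dt\;\ad_{T_i}\bigr)\rho$ with $\rho\in\cM$.

It remains to describe $\cA$. We say that an entry of an $x$-independent symbol
has an \emph{obstruction} $Z$ in either of two cases.
\begin{itemize}
\item \emph{First kind}: it has a pole along a smooth piece $Z$ of a hypersurface
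that is not contained in a channel.
\item \emph{Second kind}: near a generic point of $Z=\{\xi=\eta=0\}$, with
$\xi,\eta$ as in (A2), its only poles are $\xi=0$ and $\eta=0$, and (A2) fails.
\end{itemize}
None of $k_0,\dots,k_n$ is constant on such a $Z$, so eigenbases exist at its
generic points. Hence a symbol that is not admissible has an entry with an
obstruction. Let us find these in some examples.

Consider first the KdV-type equations
\begin{equation}\label{kdv}
u_t=\omega(\partial)u+(u^2)_x,
\end{equation}
where $\omega$ is odd, meromorphic, regular at $0$ and not linear. These include
the KdV equation, $\omega=k^3$, and the intermediate long wave equation,
$\omega=k^2\cot\delta k-k/\delta$. Writing $b_{ij}=\hat B^{(2)}(k_i,k_j)$, we find
\[
b_{ij}=\frac{2(k_i+k_j)}{\omega(k_i)+\omega(k_j)-\omega(k_i+k_j)},\qquad
\hat B^{(3)}=\frac{2k_0\,(b_{12}+b_{23}+b_{13})}{\Omega}.
\]
Put
\begin{equation}\label{four}
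(k_1,k_2,k_3)=(k+\xi,\,-k,\,k+\eta).
\end{equation}
Then $\Omega=-\xi\eta\,(\omega''(k)+\cdots)$. For generic $k$ the $b_{ij}$ are
holomorphic at $\xi=\eta=0$, and there
\begin{equation}\label{stokes}
b_{12}+b_{23}+b_{13}
=4\,\frac{2\omega(k)-\omega(2k)+k\omega'(k)-k\omega'(0)}
{\bigl(\omega'(k)-\omega'(0)\bigr)\bigl(2\omega(k)-\omega(2k)\bigr)} .
\end{equation}
If $\omega=\sum c_jk^j$, the numerator is $\sum_{j\ge3}(j+2-2^j)c_jk^j$, which is
not zero. So $B^{(3)}$ has an obstruction of the second kind.

Consider next the Toda lattice
\begin{equation}\label{toda}
p_t=(E-1)v,\qquad v_t=v\,(1-E^{-1})p,
\end{equation}
about $(p,v)=(0,1)$. The admissible change $v=e^r$ gives $r_{tt}=s(\partial)e^r$
with $s(k)=4\sinh^2(k/2)$. The two branches are $\omega=z-z^{-1}$ with
$z=\pm e^{k/2}$. For $n=2$ and $z_0=\pm z_1z_2$ we have
\[
\Omega=\mp(z_1z_2-1)(z_1\mp1)(z_2\mp1)/(z_1z_2).
\]
This vanishes only on channels, so $B^{(2)}$ is admissible.

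Normalise the eigenvectors to have $r$-component $1$, and take all arguments on
one branch. The $r$-components of $\hat B^{(2)}$ and $\hat B^{(3)}$ are
\[
b_{ij}=\frac{s(k_i+k_j)}{(\omega_i+\omega_j)^2-s(k_i+k_j)},\qquad
\frac{s(k_0)\,(1+b_{12}+b_{23}+b_{13})}{(\omega_1+\omega_2+\omega_3)^2-s(k_0)} .
\]
At $\xi=\eta=0$ in (\ref{four}) the $b_{ij}$ are holomorphic, with
$b_{12}=b_{23}=\sinh^{-2}(k/2)$ and $b_{13}=-\coth^2(k/2)$. Hence
$1+b_{12}+b_{23}+b_{13}=\sinh^{-2}(k/2)\ne0$, while the last denominator is
$\xi\eta$ times a nonvanishing function. The entry with values on the other branch
is regular here, because its $\Omega$ does not vanish. So on each branch $B^{(3)}$
has an obstruction of the second kind involving that branch alone.

For the quintic Schr\"odinger system
\begin{equation}\label{nls}
q_t=q_{xx}+q^3r^2,\qquad r_t=-r_{xx}-q^2r^3,
\end{equation}
the first nonlinear term of $B$ is $B^{(5)}$. It has the entry
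$12/(k_1^2+k_2^2+k_3^2-k_4^2-k_5^2-k_0^2)$, which involves both branches. The
quadratic form has rank at least four and so is irreducible. This is an
obstruction of the first kind. Finally, for the Burgers equation
$u_t=u_{xx}+2uu_x$ the Cole--Hopf map $B(w)=w/(1+\partial^{-1}w)$ is admissible,
and there is no obstruction.

The main result rests on two further lemmas. Call a branch $\gamma$
\emph{constrained} if every $A\in\cA$ has order at most two on $\gamma$, and the
coefficient $a$ of $x^2$ in its entry satisfies
\begin{equation}\label{par}
a''=0,\qquad 3a'\omega''+2a\,\omega'''=0 .
\end{equation}

\begin{lemma}\label{L2}
Let $b$ be an $x$-independent $n$-linear operator, $n\ge2$, such that $[A,b]$ is
admissible for all $A\in\cA$. Suppose that an entry of $b$ has an obstruction $Z$.
\begin{itemize}
\item[(i)] If $A\in\cA$ is independent of $x$ and has entries $f_0,\dots,f_n$ on
the sheets involved, then $f_0(k_0)=f_1(k_1)+\dots+f_n(k_n)$ on $Z$.
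\item[(ii)] Every branch involved in this entry is constrained.
\item[(iii)] If $n=2$, or if the obstruction is of the second kind, then every
$A\in\cA$ has order at most one on these branches.
\end{itemize}
\end{lemma}
\pf Denote the entry by $b$ as well, and work near a generic point of $Z$. Put
$\partial_i=\partial/\partial k_i$, $\nu_i=\omega_i'(k_i)$, $\epsilon_0=-1$ and
$\epsilon_i=1$ for $i\ge1$. A function of $k_i$ alone that vanishes on $Z$
vanishes on its whole branch, since $k_i$ is not constant on $Z$. In particular we
may assume $\omega_i''(k_i)\ne0$. If $A$ has entries $\sum_sx^sa_{i,s}$, then by
(\ref{symbol}) the corresponding entry of $[A,b]$ is
\begin{equation}\label{comm}
\sum_s\Bigl(a_{0,s}(k_0)\,x^s-\sum_{i=1}^na_{i,s}(k_i)\,(x+\partial_i)^s\Bigr)b .
\end{equation}

Define the principal part $\pi\ne0$ of $b$ as follows. For the first kind it is
the most singular term along $Z$. For the second kind it is the sum of those terms
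$c_{rs}\xi^{-r}\eta^{-s}$ with $r,s\ge1$ for which $r+s$ is largest, the $c_{rs}$
being functions on $Z$. Multiplying $b$ by a holomorphic $\phi$ multiplies these
terms by $\phi|_Z$. So $\phi b$ can be free of the obstruction only if $\phi|_Z=0$.
With (\ref{comm}) this proves (i). Taking $A=\Lambda$ gives
\begin{equation}\label{res}
\sum_{i=0}^n\epsilon_ik_i=0,\qquad \sum_{i=0}^n\epsilon_i\omega_i(k_i)=0
\qquad\text{on }Z.
\end{equation}

Now let $A\in\cA$ have order at most two on all the branches involved, and write
$a_i=a_{i,2}(k_i)$. The coefficients of $x^2$, $x$ and $1$ in (\ref{comm}) are
differential operators applied to $b$, of orders at most $0$, $1$ and $2$. Up to
constant factors their top parts are
\begin{equation}\label{ops}
\sum_{i=0}^n\epsilon_ia_i,\qquad \sum_{i=1}^na_i\partial_i,\qquad
\sum_{i=1}^na_i\partial_i^2 .
\end{equation}
As above, the first gives $\sum\epsilon_ia_i=0$ on $Z$. We distinguish three
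cases.

\emph{Second kind.} The sets $I\cap J$, $I\setminus J$, $J\setminus I$ and the
complement of $I\cup J$ partition $\{0,\dots,n\}$. The set $Z$ is described by
saying that the sums of $\epsilon_ik_i$ over these four parts are $y$, $c-y$,
$c'-y$ and $y-c-c'$, with $y$ arbitrary. Suppose that one part contains two
indices $i,j$. Then $k_i$ and $k_j$ are independent on $Z$. Varying them in
(\ref{res}) with $\epsilon_ik_i+\epsilon_jk_j$ fixed gives $\nu_i=\nu_j$, so
$\nu_i$ is constant, which is excluded.

Hence $n=3$, and we may take $\xi=k_1+k_2-c$, $\eta=k_2+k_3-c'$ and $y=k_2$ as
coordinates. Differentiation and multiplication by holomorphic functions never
turn a nonnegative exponent of $\xi$ or $\eta$ into a negative one. So (A2) and
the third operator in (\ref{ops}) give
\[
\bigl(a_1\partial_\xi^2+a_2(\partial_\xi+\partial_\eta)^2
+a_3\partial_\eta^2\bigr)\pi=0,
\]
with the $a_i$ restricted to $Z$. For fixed $y$, the map
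$\Pi\mapsto\Pi(\partial_\xi,\partial_\eta)(\xi\eta)^{-1}$ is injective on
polynomials and has $\pi$ in its image. A polynomial ring has no zero divisors, so
the quadratic form in parentheses vanishes. Thus $a_1=a_2=a_3=0$, and then
$a_0=0$.

\emph{First kind, $n=2$.} For any obstruction of the first kind, let $h=0$ be a
local equation of $Z$ with $dh\ne0$, and put $h_i=\partial_ih$. The most singular
terms produced by the last two operators in (\ref{ops}) must vanish, so
\begin{equation}\label{char}
\sum_{i=1}^na_ih_i=0,\qquad \sum_{i=1}^na_ih_i^2=0\qquad\text{on }Z.
\end{equation}
For $n=2$ this system has determinant $h_1h_2(h_2-h_1)$. It is not identically
zero on $Z$, since none of $k_2,k_1,k_0$ is constant there. Again all the $a_i$
vanish.

\emph{First kind, $n\ge3$.} The $n+1$ forms $dk_0,\dots,dk_n$ span the cotangent
space of $Z$, which has dimension $n-1\ge2$. The $\nu_i$ are not all equal on $Z$,
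for otherwise all the $dk_i$ would be proportional. By (\ref{res}), the linear
relations among the $dk_i$ on $Z$ are therefore exactly
\begin{equation}\label{rel}
\sum_{i=0}^n\epsilon_i(\alpha+\beta\nu_i)\,dk_i=0 .
\end{equation}

In fact the $\nu_i$ are pairwise distinct at a generic point. If $\nu_i=\nu_j$ on
$Z$ with $i\ne j$, then $\omega_i''dk_i-\omega_j''dk_j=0$ is a relation of the form
(\ref{rel}), with $\alpha+\beta\nu_i=\alpha+\beta\nu_j\ne0$. Then
$\epsilon_ik_i+\epsilon_jk_j$ is constant on $Z$, and $Z$ lies in a channel.

Since $d\Omega\ne0$, we may take $h=\Omega$, so that $h_i=\nu_i-\nu_0$. Then
(\ref{char}) and $\sum\epsilon_ia_i=0$ give
\[
\sum_{i=0}^n\epsilon_i\,a_i\nu_i^s=0\quad\text{on }Z,\qquad s=0,1,2 .
\]
Differentiate these along $Z$ and compare with (\ref{rel}). There are functions
$\alpha_s,\beta_s$ on $Z$, the same for all $i$, such that
\[
(a_i\nu_i^s)'=\alpha_s+\beta_s\nu_i,\qquad 0\le i\le n,
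\]
the prime denoting $d/dk_i$. The identity $(a\nu^2)'-2\nu(a\nu)'+\nu^2a'=0$ now
shows that the cubic
\[
\alpha_2+(\beta_2-2\alpha_1)\nu+(\alpha_0-2\beta_1)\nu^2+\beta_0\nu^3
\]
has the $n+1\ge4$ distinct roots $\nu_i$. Hence $\beta_0=0$ and
$\alpha_0=2\beta_1$, and so
\[
a_i'=\alpha_0,\qquad 2a_i\nu_i'+a_i'\nu_i=2\alpha_1,\qquad 0\le i\le n.
\]
Thus $d\alpha_0$ and $d\alpha_1$ are multiples of every $dk_i$, and so vanish.
Differentiating the last two equations gives (\ref{par}).

In all three cases (\ref{par}) holds for every $A\in\cA$ of order at most two on
the branches involved. Suppose that some $A\in\cA$ has largest order $j\ge3$ on
them. Choose a branch on which $A=x^ja+\cdots$ with $a\ne0$. The operators
$\ad_\partial^{\,j-2}A$ and $\ad_\partial^{\,j-3}\ad_\Lambda A$ lie in $\cA$ and
have order at most two on the branches involved. By (\ref{lower}), their
coefficients of $x^2$ on the chosen branch are $j!\,a/2$ and $j!\,a\omega'/2$.
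Both satisfy the second equation of (\ref{par}), which forces $a(\omega'')^2=0$.
This contradiction proves (ii). Statement (iii) then follows from the first two
cases. \epf

For a union $F$ of branches, let $P_F(k)$ be the sum of the eigenprojectors of
$\Lambda(k)$ on the sheets of $F$, and put $Q_F=1-P_F$. This sum is single-valued.
By Lagrange's formula for the projectors it grows at most like a power near the
removed points, so it is meromorphic. We say that $F$ \emph{splits off} if an
admissible transformation brings $K$ to the form
\begin{equation}\label{split}
\Lambda u+Q_FN(Q_Fu),
\end{equation}
where $N$ has no linear part. In the new variables $P_Fu$ obeys a linear equation
and does not enter the equation for $Q_Fu$. If $F=\Gamma$, the whole system is
linearised.

\begin{lemma}\label{L3}
The union $F$ of the branches that are not constrained splits off.
\end{lemma}
\pf Write $Q=Q_F$. For a multilinear operator $X$ put
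$X^Q=QX(Q\,\cdot,\dots,Q\,\cdot)$, and call $X$ pure if $X=X^Q$. Diagonal
operators $A$ commute with $Q$, so $[A,X^Q]=[A,X]^Q$. An admissible transformation
$C$ replaces $K$, $B$ and $\cM$ by $C_*K$, $C\circ B$ and $C_*\cM$. It leaves
$\cA$ and $F$ unchanged.

Suppose that $B^{(2)},\dots,B^{(n-1)}$ have been made pure, which is no condition
when $n=2$. Let $\rho=B_*A\in\cM$. By (\ref{rec}) and induction,
$\rho^{(2)},\dots,\rho^{(n-1)}$ and $W_n$ are pure. For $b=B^{(n)}-(B^{(n)})^Q$ we
therefore have
\[
-[A,b]=\rho^{(n)}-(\rho^{(n)})^Q,
\]
which is admissible by Lemma~\ref{L1}. Every nonzero entry of $b$ involves a
branch in $F$. By Lemma~\ref{L2}(ii) no such entry has an obstruction, so $b$ is
admissible.

The admissible transformation $u-b(u,\dots,u)/n!$ makes $B^{(n)}$ pure and does
not change the lower terms. The composition of these transformations over all $n$
stabilises in each degree, so it is admissible. After it, every nonlinear term of
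$B$ is pure. By (\ref{rec}) so is every nonlinear term of $K$. \epf

\begin{thm}\label{T2}
Let $K$ be dispersive. Each branch $\gamma$ of its dispersion curve is of exactly
one of the following types.
\begin{itemize}
\item \emph{Free.} The branch splits off. Every diagonal operator supported on
$\gamma$ belongs to $\cA$, and there are admissible master symmetries of every
degree.
\item \emph{Virasoro.} Every element of $\cA$ has order at most one on $\gamma$.
\item \emph{Schr\"odinger.} The largest order on $\gamma$ is two. The branch is a
parabola,
\[
\omega=c_0+c_1k+c_2k^2\qquad\text{or}\qquad\omega=c_0+c_1k+c_2\sqrt{k-k_*}\,.
\]
The restriction of $\cA$ to $\gamma$ has dimension at most six, and its elements
of order zero are linear combinations of $1$, $k$ and $\omega$.
\end{itemize}
In the setting of Theorem~\ref{T1}, suppose that no branch is free. Then every
admissible ptd-symmetry of (\ref{eq}) has degree at most $2(m+1)$.

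Suppose further that on each parabolic branch, if there is one, some admissible
time-independent symmetry of $K$ has linear part outside the span of $1,k,\omega$.
Then the admissible ptd-symmetries of (\ref{eq}) are exactly
\begin{equation}\label{final}
\rho+\sum_{i=0}^m\frac{t^{i+1}}{(i+1)!}\,[T_i,\rho],\qquad\rho\in\cM,
\end{equation}
and have degree at most $m+1$. The time-independent ones form an abelian ideal,
and the quotient embeds in the Lie algebra of vector fields on $\Gamma$.
\end{thm}
\pf If $\gamma$ is not constrained, it splits off by Lemma~\ref{L3}. Conversely,
let $K$ have the form (\ref{split}) with $F=\gamma$, and let $A$ be diagonal and
supported on $\gamma$. Since $AQ_\gamma=Q_\gamma A=0$, we have
$[K,A]=[\Lambda,A]$, which is an operator of the same kind. So $A\in\cA$ by
(\ref{lower}). Every order $j$ occurs: take the sum of
$P(\partial)x^jP(\partial)$ over the eigenprojectors $P$ of the sheets of
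$\gamma$, which is meromorphic for the same reason as $P_\gamma$. Thus the free
branches are precisely those that are not constrained.

Let $\gamma$ be constrained and not of Virasoro type. Then some $A\in\cA$ equals
$x^2a+\cdots$ on $\gamma$, with $a\ne0$. By (\ref{par}), $a$ is affine in $k$ and
$a^3(\omega'')^2$ is a nonzero constant. This gives the two forms of $\omega$,
according as $a$ is constant or not. It also shows that every coefficient of $x^2$
on $\gamma$ is a multiple of $a$.

If an element of $\cA$ equals $xg+f$ on $\gamma$, its bracket with $A$ has
coefficient $\pm(a'g-2ag')$ at $x^2$. The condition $a'g-2ag'\in\mathbb Ca$
confines $g$ to a two-dimensional space. This space contains $a$ and $a\omega'$,
which come from $[\partial,A]$ and $[\Lambda,A]$, so they span it. If an element
equals $f$ on $\gamma$, then $[f,A]=2xaf'+\cdots$. Hence $f'$ is a combination of
$1$ and $\omega'$, and $f$ is a combination of $1$, $k$ and $\omega$. The
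dimension is therefore at most $1+2+3=6$. This proves the classification.

The bound $2(m+1)$ follows from (\ref{deg}). The further hypothesis excludes the
Schr\"odinger type, so all orders are at most one, and the exponential in
Theorem~\ref{T1} reduces to (\ref{final}). Finally, $xg+f\mapsto-g\,d/dk$ is a
homomorphism from $\cA$ to the vector fields on $\Gamma$. Its kernel consists of
diagonal multipliers. These commute, and by (\ref{deg}) they correspond to the
time-independent symmetries. \epf

The type of a branch can often be read off from the first terms of $B$. If
$B^{(2)},\dots,B^{(n-1)}$ are admissible, then (\ref{rec}) shows that
Lemma~\ref{L2} applies to $b=B^{(n)}$. For (\ref{kdv}) we apply part (iii) to
$B^{(2)}$ if that term is not admissible, and to $B^{(3)}$ otherwise. Thus every
equation (\ref{kdv}), integrable or not, is of Virasoro type. So are both branches
of the Toda lattice. None of these equations has an admissible master symmetry of
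degree two, however deeply its nonlocal terms are nested.

We can now complete the lists of symmetries in \cite{MBCF}. For the KdV hierarchy,
scaled as there, let
\[
\Phi=\partial^2+4u+2u_x\partial^{-1},\qquad K_l=\Phi^lu_x,\qquad
\rho_l=\Phi^l\bigl(u+\tfrac12xu_x\bigr),\qquad l\ge0.
\]
The $K_l$ commute and $[K_j,\rho_l]=(j+\frac12)K_{j+l}$ \cite{MBCF}. The linear
parts of $K_l$ and $\rho_l$ are $\partial^{2l+1}$ and
$\frac12x\partial^{2l+1}+(l+1)\partial^{2l}$.

Let $\rho\in\cM$ have linear part $xg(\partial)+f(\partial)$ with polynomials $g$
and $f$. Lemma~\ref{L2}(i), applied at $(k,-k,k)$, shows that every multiplier in
$\cA$ is odd. So $g=[\partial,\rho^{(1)}]$ is odd, and we can remove it by
subtracting a combination of the $\rho_l$. The remaining multiplier is odd, and we
remove it with the $K_l$. Hence, if the $T_i$ are KdV flows, not all multiples of
$u_x$, the $K_l$ and $\sigma(\rho_l)$ span all admissible ptd-symmetries of
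(\ref{eq}) whose linear part is a differential operator.

For the Toda lattice let $K_0$ be the right-hand side of (\ref{toda}). Its
recursion operator \cite{MBCF},
\[
\Phi=\begin{pmatrix}p&\bigl((Ev)E^2-v\bigr)(E-1)^{-1}v^{-1}\\
v(1+E^{-1})&v\bigl(pE-(E^{-1}p)\bigr)(E-1)^{-1}v^{-1}\end{pmatrix},
\]
satisfies $[K_0,\Phi X]=\Phi[K_0,X]$. The field
\[
\tau=\begin{pmatrix}p^2+(2x+4)Ev-2xv-4\\
v\bigl((2x+3)p-(2x-1)E^{-1}p\bigr)\end{pmatrix}
\]
is the $\rho_1$ of \cite{MBCF} minus its value at $(0,1)$, and a direct calculation
gives $[K_0,\tau]=\Phi K_0$. So $\Phi^lK_0$ and $\Phi^l\tau$ belong to $\cM$. Their
linear parts have the entries $f_l=(z-z^{-1})(z+z^{-1})^l$ and $2xf_l+\cdots$.

A matrix Laurent polynomial in $E$ that commutes with $\Lambda$ is a Laurent
polynomial $f$ in $\left(\begin{smallmatrix}0&E\\1&0\end{smallmatrix}\right)$, and
its entry is $f(z)$. If it lies in $\cA$, Lemma~\ref{L2}(i) gives
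$f(z^{-1})=-f(z)$, so $f$ is a combination of the $f_l$. Subtracting as before, we
find that the $\Phi^lK_0$ and $\sigma(\Phi^l\tau)$ span all admissible
ptd-symmetries of the variable-coefficient Toda equations whose linear part is a
difference operator.

The other two types also occur. The Burgers equation is free. For (\ref{nls}) the
field $\rho=(x^2q,-x^2r)$ satisfies
\[
[K,\rho]=(4xq_x+2q,\;4xr_x+2r),\qquad [K,[K,\rho]]=8K,
\]
which is the familiar pseudoconformal invariance. Both branches are constrained by
Lemma~\ref{L2}, so both are of Schr\"odinger type. Taking $T_m=K$ in (\ref{deg}),
we see that the bound $2(m+1)$ is attained for (\ref{nls}), and the bound $m+1$
for the KdV and Toda equations.

We close with the limits of the result. The splitting transformation is a formal
series, and we make no claim about its convergence. Dispersion is needed for the
bounds, since $u_t=uu_x$ has the symmetries $(x+tu)^ju_x$ for all $j$.

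The requirement that symmetries vanish at the constant state is needed too. For
$N\ge5$ the equation $u_t=\partial^Nu+u_x+(\partial^{N-1}u)^2$ has the symmetry
$(x+t)^{N-2}$. Yet it is of Virasoro type, because
\[
\hat B^{(2)}=\frac{2(k_1k_2)^{N-1}}{k_1^N+k_2^N-k_0^N}
\]
has an obstruction. Indeed, the denominator vanishes at most simply on the three
channels through the origin, so it has further zeros.

The Benjamin--Ono equation lies outside our class, because the symbol of the
Hilbert transform is not meromorphic. Its dispersion law is quadratic on each half
of the Fourier axis, and for a quadratic law the numerator of (\ref{stokes}) is
zero. So the obstruction that excludes degree two for the intermediate long wave
equation at every finite depth disappears at infinite depth. Up to a factor,
(\ref{stokes}) is the cubic coefficient of the envelope Schr\"odinger equation,
whose vanishing Calogero and Eckhaus \cite{CE} associated with linearisable
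equations. We have not treated piecewise analytic symbols or linear parts with
repeated eigenvalues, and a classification in those cases would be of interest.

\end{document}
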